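\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zodd}{\Z_{odd}}
\newcommand{\Nodd}{\N_{odd}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Breathers with closing spectral gaps]{Breathers for a Quasilinear Wave Equation with Closing Spectral Gaps}
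\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohler and Reichel found time-periodic solutions of finite energy for $g(x)w_{tt}-w_{xx}+\gamma\delta_0(x)(w_t^3)_t=0$ when $g$ is even, all odd harmonics of the linear equation decay at a common exponential rate, and a sign condition holds. We remove the evenness and allow the decay rate of the $k$-th harmonic to be as small as $1/k$. The sign condition is then necessary and sufficient for antiperiodic breathers, and each harmonic of the right sign contributes one. The proof rests on an optimal a priori bound for $w_t(0,\cdot)$ in $H^{1/2}$. Under an additional recurrence condition we find the exact threshold: rates $k^{-p}$ guarantee breathers if and only if $p<5/3$. As applications we obtain breathers for almost every periodic two-layer medium, and we determine all breather frequencies for a class of continuous periodic media.
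\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns real-valued solutions of
\begin{equation}\label{quasi}
g(x)w_{tt}-w_{xx}+h(x)(w_t^3)_t=0,\qquad (x,t)\in\R\times\R,
\end{equation}
which have period $T=2\pi/\omega$ in time and decay in space. Throughout we assume
\begin{equation}\tag{A0}
g\in L^\infty(\R)\text{ is real-valued and } h=\gamma\delta_0 \text{ with }\gamma\in\R\setminus\{0\}.
\end{equation}
Kohler and Reichel \cite{KR} constructed such solutions when the decay of the linear modes is uniform over all odd multiples of $\omega$. For periodic step potentials they verified this when the optical lengths of the two layers are in the ratio of two odd integers. Our aim is to treat media in which the decay rates tend to zero. We begin with two examples; the notions of solution are fixed in Definition~\ref{def}.

\begin{thm}\label{layers}
Let $a,b>0$, $a\ne b$, $\Theta\in(0,1)$, and let $g$ be the $2\pi$-periodic function with $g=a$ for $|x|<\pi\Theta$ and $g=b$ for $\pi\Theta<|x|<\pi$. Put $\ell=\int_0^\pi\sqrt g\,dx$ and suppose that $\lambda=\pi\sqrt a\,\Theta/\ell$ is irrational. For every $\gamma\neq0$ and every $\omega>0$ with $\omega\ell/\pi\in\Q$, equation \eqref{quasi} has infinitely many distinct localized solutions of period $T$. They are breathers provided
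\begin{equation}\label{dioph}
\sum_{k=1}^\infty\frac{1}{k^{8/3}\,|\sin\pi k\lambda|}<\infty .
\end{equation}
This holds for almost every $\lambda$ and for every algebraic irrational $\lambda$.
\end{thm}

\begin{thm}\label{kinks}
Let $g$ be positive, even and $2\pi$-periodic with $g|_{[0,\pi]}\in C^2[0,\pi]$. On $[0,\pi]$ let $q=g'/(4g^{3/2})$, and put
\[
\ell=\int_0^\pi\sqrt g\,dx,\qquad I=\int_0^\pi q^2\sqrt g\,dx,\qquad d_n=q(0)-(-1)^nq(\pi).
\]
Assume $|d_0|\neq I$ and $|d_1|\neq I$.
\begin{itemize}
\item[(i)] If for some $r\in\N$ the number $n=2r\omega\ell/\pi$ is an integer with $|d_n|>I$, then \eqref{quasi} has infinitely many distinct breathers of period $T$ whenever $\gamma d_n>0$.
\item[(ii)] If there is no such $r$, then \eqref{quasi} has no breather of period $T$ for any $\gamma\neq0$.
\end{itemize}
\end{thm}

For the triangle wave $g=1+c|x|$ on $[-\pi,\pi]$ with $c>0$ one finds $d_1>d_0=6I$. So for $\gamma>0$ breathers exist exactly when $\omega\ell/\pi\in\Q$. In contrast, a nonconstant $g\in C^2(\R)$ has $d_n=0<I$ and supports no breather of any period.

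\begin{defn}\label{def}
Let $\T_T=\R/T\Z$ and $D=\R\times\T_T$. A real function $w\in H^1_{loc}(D)$ with $\partial_tw(0,\cdot)\in L^3(\T_T)$ is a weak solution of \eqref{quasi} if
\[
\int_D(-g\,w_t\psi_t+w_x\psi_x)\,d(x,t)-\gamma\int_0^Tw_t(0,t)^3\psi_t(0,t)\,dt=0\quad\text{for all }\psi\in C_c^\infty(D).
\]
A weak solution $w\neq0$ is a \emph{breather} if it has finite energy, that is, $w\in H^1(D)$. It is \emph{localized} if it is continuous and tends to $0$ as $|x|\to\infty$, uniformly in $t$. Two solutions are \emph{distinct} if they are not time shifts of each other.
\end{defn}

Breathers are thus exactly the nontrivial weak solutions in the sense of \cite{KR}. For the general results let $L_k=-\frac{d^2}{dx^2}-k^2\omega^2g$ and $\jump{\phi'}=\phi'(0+)-\phi'(0-)$. Our first assumption is:
\begin{equation}\tag{A1}\label{A1}
\text{for each $k\in\Nodd$ there is a real $\Phi_k\in H^1(\R)$ with $L_k\Phi_k=0$ on $\R\setminus\{0\}$ and $\Phi_k(0)=1$.}
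\end{equation}
The function $\Phi_k$ is unique, because the Wronskian of two $H^1$-solutions on a half-line is constant and integrable. We set
\[
\eta_k=-\frac{\jump{\Phi_k'}}{\gamma\omega^2k^2},\qquad N=\#\{k\in\Nodd:\eta_k>0\}\in\N_0\cup\{\infty\},
\]
as well as $\Phi_{-k}=\Phi_k$ and $\eta_{-k}=\eta_k$. To compare results we use bounds of the form
\begin{equation}\label{rate}
|\Phi_k(x)|\le Ck^{\alpha}\exp(-\rho|x|/k^{p})\qquad(k\in\Nodd,\ x\in\R)
\end{equation}
with $\alpha,p\ge0$ and $\rho>0$. The main theorem of \cite{KR} yields a breather if $g$ is even, $N\ge1$, and
\begin{itemize}
\item[(C1)] for odd $k$, zero lies neither in the essential spectrum of $L_k$ nor in its spectrum with a Dirichlet condition at $x=0$ (this implies \eqref{A1}),
\item[(C2)] \eqref{rate} holds with $\alpha=p=0$.
\end{itemize}
We replace (C2) by the following condition:
\begin{equation}\tag{A2}\label{A2}
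\text{there are $\sigma\in(0,1]$, $M>0$ with }\ \eta_k\le Mk^{-\sigma}\ \text{ and }\ \|\Phi_k\|_{L^2}^2\le Mk^{\sigma}\ \text{ for all }k\in\Nodd.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{quasi} has a $T/2$-antiperiodic breather if and only if $N\geq1$, and it has at least $N$ distinct ones. The set of all $T/2$-antiperiodic breathers is bounded in $H^1(D)$, and their traces $w_t(0,\cdot)$ are bounded in $H^{\sigma/2}(\T_T)$.
\end{thm}

\begin{rmk}\label{rem}
(a) Condition \eqref{A2} follows from \eqref{rate} whenever $3\alpha+p\le1$. It also follows from $\|\Phi_k\|_{L^2}=O(k^{1/6})$ alone.

(b) Under (C2) every antiperiodic breather satisfies $|w|\le C\e^{-\rho|x|}$ and lies in $H^{1+\nu}(\T_T,L^2(\R))\cap H^{\nu}(\T_T,H^1(\R))$ with $\nu=\frac12$. In \cite{KR} this regularity is shown for $\nu<\frac14$.

(c) If \eqref{A1} holds and $\sup_k\|\Phi_k\|_{L^\infty}<\infty$, there are at least $N$ distinct localized solutions. No decay rate is needed for this.

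(d) Dirichlet eigenvalues can be admitted. Let \eqref{A1} and \eqref{A2} with $\sigma=1$ hold outside a set $Z\subset\Nodd$. For $k\in Z$ suppose that a real $\Psi_k\in H^1(\R)$ solves $L_k\Psi_k=0$ on $\R\setminus\{0\}$ with $\Psi_k(0)=0$, $\jump{\Psi_k'}=k$ and $\|\Psi_k\|_{L^2}\le M$. Then there are at least $\#\{k\in\Nodd\setminus Z:\eta_k>0\}$ distinct breathers.
\end{rmk}

Slower rates are admissible under a recurrence condition, which holds in the setting of Theorem~\ref{layers}:
\begin{equation}\tag{A3}\label{A3}
\begin{gathered}
\text{$(k\eta_k)$ is bounded, and there are $c>0$ and odd integers $r_j\to\infty$}\\
\text{such that } r_jk\,\eta_{r_jk}\to c\ \text{ as $j\to\infty$, for every fixed }k\in\Nodd .
\end{gathered}
\end{equation}

\begin{thm}\label{cusp}
Assume \eqref{A1}, \eqref{A3} and $\sum_{k\in\Nodd}k^{-8/3}\|\Phi_k\|_{L^2}^2<\infty$. Then \eqref{quasi} has infinitely many distinct breathers of period $T$. The series converges if \eqref{rate} holds with $\alpha=0$ and $p<5/3$.
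\end{thm}

It is natural to ask whether (C2) can be dropped altogether. It cannot: the exponent $5/3$ in Theorem~\ref{cusp} is optimal. So is the regularity $H^{1/2}$ in Theorem~\ref{main} for $\sigma=1$.

\begin{thm}\label{sharp}
Let $\omega=1$ and $\gamma\ne0$. In each of the following cases there is an even, continuous, positive $g\in L^\infty(\R)$ which satisfies {\rm(C1)} and \eqref{rate} with $\alpha=0$ and has the stated property.
\begin{itemize}
\item[(i)] For any $p\geq5/3$: $\eta_k=1/k$ for all $k\in\Nodd$, so that \eqref{A3} holds and $N=\infty$, but \eqref{quasi} has no breather of period $2\pi$.
\item[(ii)] For any $p\ge1$: there is an antiperiodic localized solution with $w_t(0,\cdot)\notin H^s$ for all $s>\frac12$. It is a breather if $p=1$ and has infinite energy if $p>1$.
\end{itemize}
\end{thm}

Two questions are left open. For $\alpha=0$ and $1<p<5/3$ we do not know whether $N\ge1$ implies the existence of a breather when \eqref{A3} fails. We also do not know whether breathers exist in Theorem~\ref{layers} for every irrational $\lambda$, cf.\ Remark~\ref{liouville}.

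\medskip

Equation \eqref{quasi} comes from Maxwell's equations with an instantaneous Kerr law. The function $w_t$ is the profile of a linearly polarized standing or traveling electric field, $g$ encodes the linear susceptibility, and $h=\gamma\delta_0$ describes a thin nonlinear sheet, see \cite{KR}. The initial value problem is studied in \cite{ORS}. Traveling waves with a delta distribution in the linear coefficient are obtained by bifurcation in \cite{BIR}. Ohrem and Reichel \cite{OR} treat bounded, compactly supported $h\le0$ with $g\le0$ on the support of $h$. They assume that the normalized decaying modes are bounded in $L^2$, and their periodic example again has a ratio of two odd integers.

For semilinear wave equations, breathers in tailored periodic media go back to \cite{BCLS,HR}. The general theorem of \cite{HOR} keeps the frequencies $k\omega$ at a fixed distance from the bands. Ohrem \cite{O} allows shrinking gaps, but for a retarded nonlinearity, which is smoothing in time.

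We take from \cite{KR} the reduction to an equation at $x=0$, the associated functional, and the passage to multiples of $\omega$. Fractional time derivatives are used to gain regularity in \cite{OR}. We combine this idea with Maz'ya's dyadic truncation \cite{M} to reach the endpoint. The design of $g$ by the inverse function theorem follows the approach of \cite{PT}, which was brought to breather problems in \cite{CW}. Comparing the spectra of a function and of its cube, as we do for Theorem~\ref{kinks}(ii), is in the spirit of \cite{KK}.

\medskip

Section~\ref{sec:var} contains the reduction and the variational argument. In Section~\ref{sec:reg} we prove the a priori estimate and Theorem~\ref{main}. Theorems~\ref{cusp} and~\ref{sharp} are proved in Sections~\ref{sec:cusp} and~\ref{sec:sharp}. The Appendix treats periodic potentials and contains the proofs of Theorems~\ref{layers} and~\ref{kinks}.

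\section{Variational Approach}\label{sec:var}

We equip $\T=\R/2\pi\Z$ with normalized measure and write $\hat f_k=\int_\T f(\tau)\e^{-\ii k\tau}\,d\tau$. A function on $\T$ is antiperiodic if $f(\cdot+\pi)=-f$. Cube roots are always real.

On each half-line we have $|\Phi_k''|\le Ck^2|\Phi_k|$. The classical inequalities $\|f'\|_r^2\le4\|f\|_r\|f''\|_r$ for $r\in\{2,\infty\}$ and $\|f'\|_\infty^2\le2\|f'\|_2\|f''\|_2$ therefore give
\begin{equation}\label{landau}
\|\Phi_k'\|_r\le Ck\|\Phi_k\|_r\quad(r=2,\infty),\qquad
|\eta_k|\le C\min\bigl\{k^{-1}\|\Phi_k\|_\infty,\ k^{-1/2}\|\Phi_k\|_2\bigr\}.
\end{equation}

Let $w=\sum_kw_k(x)\e^{\ii k\omega t}\in H^1_{loc}(D)$ be real with $w_t(0,t)=u(\omega t)$, $u\in L^3(\T)$. We always write $v=u^3$. Note that $\hat u_k=\ii\omega k\,w_k(0)$. Testing with $\varphi(x)\e^{-\ii k\omega t}$ shows that a weak solution satisfies
\begin{equation}\label{modes}
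L_kw_k=0\ \text{ on }\R\setminus\{0\},\qquad\jump{w_k'}=\ii\gamma\omega k\,\hat v_k\qquad(k\in\Z).
\end{equation}
The converse holds as well, since the temporal Fourier series of a test function converges in $C^1$. For a breather, $w_0$ is affine and square integrable, hence zero.

\begin{lemma}\label{reduction}
Assume \eqref{A1}. The formula
\begin{equation}\label{ansatz}
w(x,t)=\sum_{k\in\Zodd}\frac{\hat u_k}{\ii\omega k}\,\Phi_k(x)\e^{\ii k\omega t}
\end{equation}
gives a bijection between the antiperiodic breathers and those real antiperiodic solutions $u\in L^3(\T)\setminus\{0\}$ of
\begin{equation}\label{red}
\hat v_k=\eta_k\hat u_k\quad(k\in\Zodd),\qquad v=u^3,
\end{equation}
for which $E(u)=\sum_k|\hat u_k|^2\|\Phi_k\|_2^2$ is finite. Moreover $\|w\|_{H^1(D)}^2\asymp E(u)$. If $\sup_k\|\Phi_k\|_\infty<\infty$, then \eqref{ansatz} is a localized solution whether or not $E(u)$ is finite.
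\end{lemma}

\begin{proof}
If $w_k\in H^1(\R)$ satisfies the first equation in \eqref{modes}, then $w_k=w_k(0)\Phi_k$. The second equation is then equivalent to \eqref{red}. Parseval's identity gives $\|w_t\|_{L^2(D)}^2=TE(u)$, and \eqref{landau} gives $\|w\|_{H^1(D)}^2\le CE(u)$.

If the $\Phi_k$ are uniformly bounded, then $u\in L^2$ and \eqref{landau} imply $w\in H^1_{loc}(D)$. Since $\sum|\hat u_k/k|<\infty$, the series \eqref{ansatz} converges uniformly on $D$. Each of its terms is continuous and vanishes as $|x|\to\infty$.
\end{proof}

We use Clark's theorem \cite[Theorem~9.1]{R} in the following form. Let $J$ be an even $C^1$-functional on a real Banach space which is bounded below, satisfies the Palais--Smale condition and has $J(0)=0$. If $J<0$ on a sphere about $0$ in an $n$-dimensional subspace, then $J$ has at least $n$ pairs $\pm u$ of nonzero critical points.

\begin{prop}\label{existence}
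Let $(\eta_k)$ be bounded with $\limsup_{k\to\infty}\eta_k\le0$. Every real antiperiodic solution $u\in L^3$ of \eqref{red} lies in $L^6$, and it vanishes if $N=0$. There are at least $N$ nonzero such solutions, no two of which are translates of each other.
\end{prop}

\begin{proof}
From $u\in L^2$ and \eqref{red} we get $v\in L^2$ and $\int_\T u^4=\sum\eta_k|\hat u_k|^2$. This proves the first two claims.

Let $X\subset L^4(\T)$ be the space of real, odd, antiperiodic functions, and let
\[
J(u)=\frac14\int_\T u^4\,d\tau-\frac12\sum_{k\in\Zodd}\eta_k|\hat u_k|^2 .
\]
Then $J\in C^1(X)$ is even, coercive and bounded below. Testing with $\sin k\tau$ shows that its critical points solve \eqref{red}. A Palais--Smale sequence has a subsequence $u_n\rightharpoonup u$. Since $(y^3-z^3)(y-z)\ge\frac14(y-z)^4$,
\[
\tfrac14\|u_n-u\|_4^4\le\bigl(J'(u_n)-J'(u)\bigr)[u_n-u]+\sum_k\max\{\eta_k,0\}\,|\hat u_{n,k}-\hat u_k|^2 .
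\]
Both terms on the right tend to zero, the second because $\max\{\eta_k,0\}\to0$. So the Palais--Smale condition holds. If $\eta_{k_1},\dots,\eta_{k_n}>0$, then $J<0$ on small spheres in the span of the functions $\sin k_i\tau$. Clark's theorem gives $n$ pairs of solutions for every finite $n\le N$.

It remains to see that different pairs are not translates. Suppose that $u\ne0$ and $u(\cdot+s)$ both lie in $X$. Then $2s$ is a period of $u$, so $s\in\frac\pi d\Z$ with $d=\gcd\{k:\hat u_k\neq0\}$. All these $k$ are odd multiples of $d$, and hence $u(\cdot+s)=\pm u$.
\end{proof}

\section{Regularity and Proof of Theorem~\ref{main}}\label{sec:reg}

By Lemma~\ref{reduction}, growth of $\|\Phi_k\|_2$ has to be compensated by smoothness of $u$. Put $[f]_s^2=\sum_{k\ne0}|k|^{2s}|\hat f_k|^2$ and $\Delta_hf=f(\cdot+h)-f$. For $0<s<1$ and $c_s^{-1}=\int_0^\infty|\e^{\ii h}-1|^2h^{-1-2s}\,dh$ we have
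\begin{equation}\label{gagliardo}
[f]_s^2=c_s\int_0^\infty\!\!\int_\T|\Delta_hf|^2\,d\tau\,\frac{dh}{h^{1+2s}} .
\end{equation}
For real $u$ we define in the same way
\[
B_s(u)=c_s\int_0^\infty\!\!\int_\T\Delta_hu\;\Delta_h(u^3)\,d\tau\,\frac{dh}{h^{1+2s}}\in[0,\infty].
\]
The point of the next lemma is that its constant does not depend on $s$.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ such that $[u]_s^4\le C_0B_{2s}(u)$ for all $s\in(0,\frac12)$ and all real $u\in L^2(\T)$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ which vanishes outside $\{\frac12<|y|<2\}$ and satisfies $\sum_{j\in\Z}\chi(2^{-j}y)=1$ for $y\ne0$. The functions $F_j(y)=y\chi(2^{-j}y)$ have a common Lipschitz constant $L$. They satisfy $\sum_jF_j(y)=y$ and $\sum_j4^{-j}F_j(y)^2\le8$.

For given $y,z$ there are at most four indices with $F_j(y)\ne F_j(z)$, and each has $2^j\le2\max\{|y|,|z|\}$. Therefore
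\begin{gather*}
|y-z|^2\le4\sum_j|F_j(y)-F_j(z)|^2,\\
\sum_j4^j|F_j(y)-F_j(z)|^2\le16L^2\max\{y^2,z^2\}|y-z|^2\le32L^2(y-z)(y^3-z^3).
\end{gather*}
We insert these inequalities into \eqref{gagliardo}, with exponents $s$ and $2s$ respectively, and use $[f]_s^2\le\|f\|_2[f]_{2s}$. This gives
\[
[u]_s^2\le4\sum_j[F_j(u)]_s^2
\le4\Bigl(\sum_j4^{-j}\|F_j(u)\|_2^2\Bigr)^{1/2}\Bigl(\sum_j4^j[F_j(u)]_{2s}^2\Bigr)^{1/2}
\le64L\,B_{2s}(u)^{1/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{apriori}
Let $\sigma\in(0,1]$. Suppose that $u\in L^4(\T)$ is real and $\Re(\hat v_k\overline{\hat u_k})\le M|k|^{-\sigma}|\hat u_k|^2$ for all $k\neq0$. Then $[u]_{\sigma/2}^2\le C_0M$. If $\sigma=1$, then also $v\in H^1(\T)$.
\end{prop}

\begin{proof}
The Fourier series of $u$ converges in $L^4$, and $v\in L^{4/3}$. Hence
\[
\int_\T\Delta_hu\,\Delta_hv\,d\tau\le M\sum_{k\ne0}|\e^{\ii kh}-1|^2|k|^{-\sigma}|\hat u_k|^2,
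\]
and integration in $h$ yields
\begin{equation}\label{Bs}
B_s(u)\le M\sum_{k\neq0}|k|^{2s-\sigma}|\hat u_k|^2\qquad(0<s<1).
\end{equation}
Let $s_0=0$ and $s_{n+1}=s_n/2+\sigma/4$, so that $s_n$ increases strictly to $\sigma/2\le\frac12$. By Lemma~\ref{key} and \eqref{Bs},
\[
[u]_{s_{n+1}}^4\le C_0M\,[u]_{s_n}^2 .
\]
By induction all these seminorms are finite. Since $[u]_{s_n}\le[u]_{s_{n+1}}$, it follows that $[u]^2_{s_{n+1}}\le C_0M$. Monotone convergence gives the first claim.

Let $\sigma=1$. From $(y|y|-z|z|)^2\le8(y-z)(y^3-z^3)$ and \eqref{Bs} we obtain $[u|u|]_s^2\le8M[u]_{1/2}^2$ for all $s<1$. So $u|u|\in H^1(\T)$. As $v$ is a $C^1$-function of $u|u|$, also $v\in H^1(\T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{landau} and \eqref{A2} the sequence $(\eta_k)$ is bounded, and $\limsup\eta_k\le0$. So Proposition~\ref{existence} applies. By Proposition~\ref{apriori}, every real antiperiodic solution of \eqref{red} satisfies $E(u)\le M[u]_{\sigma/2}^2\le C_0M^2$. All claims now follow from Lemma~\ref{reduction}.
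\end{proof}

\begin{proof}[Proof of Remark~\ref{rem}]
(a) Under \eqref{rate} we have $\|\Phi_k\|_2^2=O(k^{2\alpha+p})$ and, by \eqref{landau}, $\eta_k=O(k^{\alpha-1})$. Take $\sigma=1-\alpha$. In the second case \eqref{landau} gives \eqref{A2} with $\sigma=\frac13$.

(b) By (a) we may take $\sigma=1$, so $u\in H^{1/2}$. Both claims follow from \eqref{ansatz} and \eqref{landau}.

(c) Here $\eta_k=O(1/k)$. Apply Proposition~\ref{existence} and Lemma~\ref{reduction}.

(d) Carry out the proof of Proposition~\ref{existence} in the subspace of $X$ where $\hat u_k=0$ for $|k|\in Z$. The critical points satisfy \eqref{red} for $|k|\notin Z$. Hence Proposition~\ref{apriori} gives $u\in H^{1/2}$ and $v\in H^1$. For $|k|\in Z$ use the coefficient $w_k=\ii\gamma\omega\sgn(k)\,\hat v_k\Psi_{|k|}$ in \eqref{ansatz}. Then \eqref{modes} holds for all $k$, and the new terms contribute at most $C[v]_1^2$ to $\|w\|^2_{H^1(D)}$.
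\end{proof}

\section{Breathers with Cusps and Proof of Theorem~\ref{cusp}}\label{sec:cusp}

To go beyond $H^{1/2}$ we construct particular solutions for which $v$ has only simple zeros. Then $u$ has cube-root singularities, and these determine the size of $\hat u_k$.

\begin{prop}\label{schauder}
For every $M\ge1$ there are $K\in\N$ and $\varepsilon>0$ with the following property. Let $(\mu_k)_{k\in\Nodd}$ be real with $|\mu_k|\le M$ for all $k$ and $|\mu_k-1|\le\varepsilon$ for $k\le K$. Then the equation $\hat v_k=\mu_{|k|}\hat u_k/|k|$, $k\in\Zodd$, has a continuous solution $u\in X$ such that $k^{4/3}|\hat u_k|$ has a finite positive limit as $k\to\infty$ in $\Nodd$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} For $\Lambda\ge1$ let $\mathcal C$ be the set of odd antiperiodic Lipschitz functions $v$ with $|v'|\le\Lambda$ and $v\ge\frac18\sin\tau$ on $[0,\pi]$. It is a nonempty compact convex subset of $C(\T)$. For $v\in\mathcal C$ put $u=v^{1/3}$ and
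\[
Sv=\sum_{k\in\Zodd}\frac{\mu_{|k|}}{|k|}\hat u_k\e^{\ii k\tau},\qquad S_0v=\sum_{k\in\Zodd}\frac1{|k|}\hat u_k\e^{\ii k\tau}.
\]
The map $S:\mathcal C\to C(\T)$ is continuous, and $Sv$ is odd and antiperiodic. We choose the constants so that $S\mathcal C\subset\mathcal C$.

The function $u$ is absolutely continuous with $|u'|\le\frac43\Lambda|\sin\tau|^{-2/3}$. So $\|u'\|_{4/3}\le C\Lambda$, and the inequalities of H\"older and Hausdorff--Young give
\begin{equation}\label{tail}
\sum_{|k|>n}|\hat u_k|\le\Bigl(\sum_{|k|>n}|k|^{-4/3}\Bigr)^{3/4}\|u'\|_{4/3}\le C_1\Lambda n^{-1/4}
\end{equation}
with an absolute constant $C_1$. Also $\sum_{|k|\le n}|\hat u_k|\le2n(\pi\Lambda)^{1/3}$. Fix first $n$ with $MC_1n^{-1/4}\le\frac12$, and then $\Lambda$ with $2Mn(\pi\Lambda)^{1/3}\le\Lambda/2$. It follows that
\[
\|(Sv)'\|_\infty\le M\sum_k|\hat u_k|\le\Lambda .
\]

On odd functions the multiplier $1/|k|$ has the kernel
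\[
\frac2\pi\sum_{k\ge1}\frac{\sin k\tau\,\sin ks}{k}=\frac1\pi\log\left|\frac{\sin\frac{\tau+s}2}{\sin\frac{\tau-s}2}\right|\ge0,\qquad\tau,s\in(0,\pi).
\]
As $u\ge\frac12\sin\tau$ on $[0,\pi]$, we get $S_0v\ge\frac12\sin\tau$ there. By \eqref{tail},
\[
\|(Sv-S_0v)'\|_\infty\le\varepsilon\Lambda+(M+1)C_1\Lambda K^{-1/4}\le\tfrac15
\]
for small $\varepsilon$ and large $K$. The difference vanishes at $0$ and $\pi$, so $|Sv-S_0v|\le\frac\pi{10}|\sin\tau|$. Since $\frac12-\frac\pi{10}>\frac18$, we have $Sv\in\mathcal C$. Schauder's theorem provides a fixed point $v$, and $u=v^{1/3}$ is a solution.

\emph{Step 2: comparison with a model cusp.} We have $u'\in L^{4/3}\subset H^{-1/4}$. Hence $u\in H^{3/4}$ and, by the equation, $v'\in H^{3/4}\subset C^{0,1/4}$. Note that $v'(0)\ge\frac18$. Put
\[
v_*=v'(0)\sin\tau,\qquad z=v'-v_*',\qquad d=\dist(\tau,\pi\Z).
\]
Then $v$ and $v_*$ have the same sign, $|v|\asymp|v_*|\asymp d$, $|z|\le Cd^{1/4}$ and $|v-v_*|\le Cd^{5/4}$. We write
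\[
f=3\bigl(u-v_*^{1/3}\bigr)'=|v|^{-2/3}z+G,\qquad G=\bigl(|v|^{-2/3}-|v_*|^{-2/3}\bigr)v_*' .
\]
The preceding bounds give $|f|\le Cd^{-5/12}$, $|(|v|^{-2/3})'|\le Cd^{-5/3}$ and $|G'|\le Cd^{-17/12}$. On $\{d\ge2h\}$ it follows that $|\Delta_hf|\le Cd^{-2/3}|\Delta_hz|+Chd^{-17/12}$. Since $\|\Delta_hz\|_2\le Ch^{3/4}$,
\[
\|\Delta_hf\|_1\le C\int_{d\le3h}d^{-5/12}+Ch^{3/4}\Bigl(\int_{d\ge2h}d^{-4/3}\Bigr)^{1/2}+Ch\int_{d\ge2h}d^{-17/12}\le Ch^{7/12}.
\]
Taking $h=\pi/k$ we find $\hat f_k=O(k^{-7/12})$. So the Fourier coefficients of $u$ and $v_*^{1/3}$ differ by $O(k^{-19/12})=o(k^{-4/3})$.

Finally let $s_k=\int_0^\pi\sin^{1/3}\tau\,\sin k\tau\,d\tau$. Integrating the derivative of $\sin^{4/3}\tau\,\sin(k+1)\tau$ over $(0,\pi)$ gives $s_{k+2}=\frac{3k-1}{3k+7}s_k$. As $s_1>0$ and $\frac{3k-1}{3k+7}=(\frac k{k+2})^{4/3}(1+O(k^{-2}))$, the sequence $k^{4/3}s_k$ has a finite positive limit along $\Nodd$.
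\end{proof}

\begin{proof}[Proof of Theorem~\ref{cusp}]
By \eqref{A3}, for all large $j$ the sequence $\mu_k=r_jk\,\eta_{r_jk}/c$ satisfies the hypotheses of Proposition~\ref{schauder}, with $M$ independent of $j$. Let $U_j$ be the resulting solution. Then $u_j(\tau)=\sqrt{c/r_j}\,U_j(r_j\tau)$ solves \eqref{red} and has minimal period $2\pi/r_j$. Moreover
\begin{equation}\label{iff}
E(u_j)<\infty\quad\Longleftrightarrow\quad\sum_{k\in\Nodd}k^{-8/3}\|\Phi_{r_jk}\|_2^2<\infty .
\end{equation}
Up to the factor $r_j^{8/3}$, this is a subseries of the series in the theorem. Lemma~\ref{reduction} completes the proof.
\end{proof}

\section{Optimality and Proof of Theorem~\ref{sharp}}\label{sec:sharp}

For positive, locally absolutely continuous $g$ we use the optical coordinate $y=\int_0^x\sqrt g$ and put $q=\frac{d}{dy}\log g^{1/4}$. Through $\zeta=g^{1/4}\phi-\ii\nu^{-1}g^{-1/4}\phi'$, the real solutions of $\phi''+\nu^2g\phi=0$ correspond to the solutions of
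\begin{equation}\label{dirac}
\zeta_y=\ii\nu\zeta+q\bar\zeta .
\end{equation}
We first show that the numbers $\eta_k$ and the decay rates can be prescribed independently.

\begin{lemma}\label{realize}
Let $\omega=1$, $\gamma\ne0$, $p\ge1$, and let $(\eta_k)_{k\in\N}$ be real with $\eta_k=O(1/k)$. There is an even, continuous, positive $g$, periodic on $[0,\infty)$, which satisfies {\rm(C1)} and for which $\Phi_k$ exists for every $k\in\N$, with
\[
\jump{\Phi_k'}=-\gamma k^2\eta_k,\qquad|\Phi_k(x)|\le C\exp(-\rho|x|/k^p),\qquad\|\Phi_k\|_2^2\asymp k^p .
\]
\end{lemma}

\begin{proof}
Let $e_k=1+\ii\gamma k\eta_k/2$, so that $1\le|e_k|\le C$. Let $L^2_0$ be the space of real functions in $L^2(0,\pi)$ with mean zero. For $q\in L^2_0$ let $\zeta_k=\e^{\ii ky}\xi_k$ solve \eqref{dirac} with $\nu=k$ and $\zeta_k(0)=e_k$. Picard iteration gives $\xi_k=\sum_{n\ge0}P_{n,k}$, where
\[
P_{0,k}=e_k,\qquad P_{n+1,k}(y)=\int_0^yq(s)\e^{-2\ii ks}\,\overline{P_{n,k}(s)}\,ds .
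\]
Bessel's inequality for $n=1$ and then Minkowski's inequality show that
\[
\sup_{0\le y\le\pi}\|(P_{n,k}(y))_k\|_{l^2}\le C(\sqrt\pi\|q\|_2)^n\qquad(n\ge1),
\]
and the same bound holds for the associated multilinear maps. So $q\mapsto(\xi_k(\pi)-e_k)_{k\in\N}$ is real analytic from a neighborhood of $0$ in $L^2_0$ to $l^2(\N,\mathbb C)$. Its derivative at $0$ is $q\mapsto(\bar e_k\int_0^\pi q\,\e^{-2\ii ks}ds)_k$, which is a real-linear isomorphism. By the inverse function theorem, for small $\varepsilon>0$ there is $q\in L^2_0$ with
\[
\zeta_k(\pi)=(-1)^k(1-\varepsilon k^{-p})\,\zeta_k(0)\qquad\text{for all }k\in\N .
\]

Extend $q$ periodically. Define $g$ on $[0,\infty)$ by $g^{1/4}=\exp\int_0^yq$ and $x=\int_0^yg^{-1/2}$, let $\Phi_k=g^{-1/4}\Re\zeta_k$, and extend both evenly. Then $\Phi_k(0)=1$ and $\Phi_k'(0+)=-\gamma k^2\eta_k/2$. On $[0,\infty)$ the function $g$ is periodic, and $\Phi_k$ is a Floquet solution with a multiplier of modulus $1-\varepsilon k^{-p}<1$. Together with $\Phi_k(0)\ne0$ this gives (C1), cf.\ \cite{E}.

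The $\zeta_k$ are uniformly bounded on $[0,\pi]$, which gives the upper bounds. Since $\xi_k(y)-e_k\to0$ for each $y$, we have $\int_0^\pi(\Re\zeta_k)^2dy=\frac\pi2|e_k|^2+o(1)$. Summing over the periods gives $\|\Phi_k\|_2^2\ge ck^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Apply Lemma~\ref{realize} with $\eta_k=1/k$, and suppose that $w$ is a breather, antiperiodic or not. The proof of Lemma~\ref{reduction} now applies to all $k\ne0$. It gives $u\ne0$, $\hat u_0=0$, $\hat v_k=\hat u_k/|k|$ and $u\in H^{p/2}\subset H^{5/6}$. Smooth functions are dense in $H^{5/6}$, which embeds into $C^{0,1/3}$. Hence $u(\tau+h)-u(\tau)=o(|h|^{1/3})$. Consequently $v'$ vanishes at every zero of $u$.

The function $F(z)=2\sum_{k\ge1}\hat u_kz^k$ is holomorphic and nonconstant in the unit disc $\mathbb D$ and continuous on its closure. On the boundary $F(\e^{\ii\tau})=u(\tau)-\ii v'(\tau)$. The set $F(\mathbb D)$ is open and contains $0$. Therefore the highest point of the compact set $F(\overline{\mathbb D})\cap\ii\R$ is nonzero and does not lie in $F(\mathbb D)$. It equals $F(\e^{\ii\tau_0})$ for some $\tau_0$. Then $u(\tau_0)=0$ and $v'(\tau_0)\ne0$, a contradiction.
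\end{proof}

\begin{lemma}\label{rough}
There is a continuous $u\in X$ with $u\notin H^s$ for all $s>\frac12$, such that $\hat u_k\neq0$ and $|\hat v_k|\le C|\hat u_k|/k$ for all $k\in\Nodd$.
\end{lemma}

\begin{proof}
\emph{Step 1: building blocks.} Let $\psi(\tau)=\tau^{1/3}\chi(\tau)$, where $\chi\in C_c^\infty(-1,1)$ is even, $0\le\chi\le1$, and $\chi=1$ near $0$. The sine transform $\tilde\psi(\xi)=\int\psi(\tau)\sin\xi\tau\,d\tau$ is entire and asymptotic to a nonzero multiple of $\xi^{-4/3}$ as $\xi\to\infty$. Choose disjoint intervals $[\tau_n-l_n,\tau_n+l_n]\subset(0,\frac\pi2)$, $n\ge0$, such that $\tau_n/\pi$ is a quadratic irrational and $\tilde\psi(l_nj)\ne0$ for all $j\in\N$.

Let $f_n=\psi((\cdot-\tau_n)/l_n)$ on $[0,\frac\pi2]$. Extend $f_0$ as an odd antiperiodic function, and $f_n$ for $n\ge1$ as an even $\pi$-periodic function. Each $f_n^3$ is smooth and has mean zero. We have $|\hat f_{0,j}|=\frac2\pi l_0|\tilde\psi(l_0j)\cos j\tau_0|$ for odd $j$, and $|\hat f_{n,j}|=\frac2\pi l_n|\tilde\psi(l_nj)\sin j\tau_n|$ for $n\geq1$ and even $j$. Since $|\sin2j\tau_n|\ge c_n/|j|$, for all $j\ne0$ of the respective parity
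\[
c_n|j|^{-3}\le|\hat f_{n,j}|\le C_n|j|^{-4/3}.
\]

\emph{Step 2: superposition.} With $A\in[1,2]$ and odd integers $N_n$, which we choose inductively and sufficiently large, put
\[
u=Af_0+\sum_{n\ge1}A_nf_n\sin^{1/3}(N_n\tau),\qquad A_n=N_n^{-\frac12-2\delta_n},\qquad\delta_n=\frac1{20n}.
\]
The supports are disjoint, so $v=A^3f_0^3+\sum_nA_n^3f_n^3\sin N_n\tau$. Let $W_n$ be the set of odd $k$ with $0<|k-N_n|\le N_n^{\delta_n}$. These sets are nonempty and disjoint.

If $k\in\Nodd\setminus W_n$, then $k=N_n$ or $|k-N_n|\ge\frac12k^{\delta_n}$. Since $f_n^3$ is smooth with mean zero, the $n$-th term of $v$ then contributes at most $C_nA_n^3k^{-6}\le2^{-n}k^{-6}$ to $\hat v_k$. Hence
\begin{equation}\label{vup}
|\hat v_k|\le Ck^{-6}+\sum_nA_n^3\,\mathbf 1_{W_n}(k)\qquad(k\in\Nodd).
\end{equation}

Let $k\in W_n$. The Fourier series of $\sin^{1/3}$ converges absolutely and has a nonzero first coefficient. So the $n$-th term of $u$ contributes $A_n(c\hat f_{n,k-N_n}+O(N_n^{-4/3}))$ to $\hat u_k$, with $c\ne0$. This has modulus at least $c_nA_nN_n^{-3\delta_n}\ge c_nN_n^{-3/4}$. The earlier terms have bounded variation and contribute $O(1/N_n)$. The later terms contribute at most $\sum_{i>n}A_i\le1/N_n$. For large $N_n$ we conclude that, uniformly in $A$,
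\begin{equation}\label{ulow}
|\hat u_k|\ge2N_n^{-\frac12-6\delta_n}\ge kA_n^3\qquad(k\in W_n).
\end{equation}
In particular $u\notin H^s$ for $s>\frac12$.

Finally, the set of $A$ with $|\hat u_k|\le k^{-5}$ has measure $O(k^{-2})$, and $\hat u_k=0$ for at most one $A$. By the Borel--Cantelli lemma we can fix $A$ so that $|\hat u_k|\ge ck^{-5}$ for all $k\in\Nodd$. Together with \eqref{vup} and \eqref{ulow} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Take $u$ from Lemma~\ref{rough}. Since $u$ and $v$ are odd, the numbers $\eta_k=\hat v_k/\hat u_k=O(1/k)$, $k\in\Nodd$, are real. Put $\eta_k=0$ for even $k$ and apply Lemma~\ref{realize}. By Lemma~\ref{reduction}, $u$ generates a localized solution, and $E(u)\asymp[u]_{p/2}^2$. This is infinite for $p>1$. For $p=1$ it is finite by Proposition~\ref{apriori}.
\end{proof}

\section{Appendix}

\subsection{Bloch modes for even periodic potentials}

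Let $g$ be as in Theorem~\ref{layers} or~\ref{kinks}, and let $\nu\ge\omega$. Let $\phi_1,\phi_2$ solve $\phi''+\nu^2g\phi=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. In the formulas below they are evaluated at $x=\pi$. By evenness the monodromy matrix is
\[
\begin{pmatrix}\phi_2'&\phi_2\\ \phi_1'&\phi_1\end{pmatrix}
\begin{pmatrix}\phi_1&\phi_2\\ \phi_1'&\phi_2'\end{pmatrix}
=\begin{pmatrix}\mathcal D&2\phi_2\phi_2'\\2\phi_1\phi_1'&\mathcal D\end{pmatrix},\qquad \mathcal D=\phi_1\phi_2'+\phi_1'\phi_2 .
\]
We have $\mathcal D^2-1=4\Pi$ with $\Pi=\Pi(\nu)=\phi_1\phi_1'\phi_2\phi_2'$. A nonzero solution which is square integrable on a half-line exists if and only if $\Pi>0$. In that case $\sgn\mathcal D=\sgn(\phi_1\phi_2')$, and the decaying solution belongs to the multiplier $\mathcal D-2\sgn(\mathcal D)\sqrt\Pi=\pm\e^{-\kappa}$. It does not vanish at $0$, because $\phi_2\phi_2'\neq0$. If we normalize it by $\Phi(0)=1$ and put $m=\Phi'(0+)$, then
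\begin{equation}\label{floquet}
m^2=\frac{\phi_1\phi_1'}{\phi_2\phi_2'},\qquad\sgn m=-\sgn(\phi_1\phi_2),\qquad\sinh\kappa=2\sqrt\Pi .
\end{equation}
Along any solution, $g\phi^2+\nu^{-2}\phi'^2$ varies over a period by a factor which is bounded independently of $\nu$. So $\kappa$ is bounded, and
\begin{equation}\label{decay}
|\Phi(x)|\le C(1+|m|/\nu)\,\e^{-\kappa x/(2\pi)}\qquad(x\ge0).
\end{equation}
For $\nu=k\omega$ we have $\Phi_k(x)=\Phi(|x|)$ and $\eta_k=-2m/(\gamma\nu^2)$.

\subsection{Periodic step potentials}

\begin{proof}[Proof of Theorem~\ref{layers}]
After replacing $\omega$ by an integer multiple we may assume $\omega\ell=n\pi$ with $n\in\N$. Let $\nu=k\omega$ and $z=\sqrt{a/b}\ne1$. The phases accumulated on $(0,\pi\Theta)$ and $(\pi\Theta,\pi)$ are $\xi=\pi kn\lambda$ and $\pi kn-\xi$. Up to the common factor $(-1)^{kn}$ we find
\begin{align*}
\phi_1&=\cos^2\xi+z\sin^2\xi,&\phi_1'&=\nu\sqrt b\,(1-z)\sin\xi\cos\xi,\\
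\phi_2&=\frac{1-z}{\nu\sqrt a}\sin\xi\cos\xi,&\phi_2'&=\cos^2\xi+z^{-1}\sin^2\xi .
\end{align*}
Hence $\Pi\asymp\sin^22\xi$, which is positive because $\lambda$ is irrational. So \eqref{A1} holds. By \eqref{floquet} we have $\kappa\asymp|\sin2\xi|$ and
\[
k\eta_k=\frac{2(ab)^{1/4}}{\gamma\omega}\,\sgn\bigl((1-z)\sin2\xi\bigr)\left(\frac{\cos^2\xi+z\sin^2\xi}{\cos^2\xi+z^{-1}\sin^2\xi}\right)^{1/2}.
\]
Thus $k\eta_k$ stays bounded although $\inf_k\kappa=0$. By \eqref{decay},
\[
\sup_k\|\Phi_k\|_\infty<\infty,\qquad\|\Phi_k\|_2^2\le C|\sin2\pi kn\lambda|^{-1}.
\]

The odd multiples of $n\lambda$ are dense modulo $1$. Choose odd $r_j\to\infty$ such that $r_jn\lambda\to0$ modulo $1$ and $\gamma(1-z)\sin2\pi r_jn\lambda>0$. Then \eqref{A3} holds with $c=2(ab)^{1/4}/(|\gamma|\omega)$. The functions $u_j$ in the proof of Theorem~\ref{cusp} were constructed from \eqref{A3} alone. By Lemma~\ref{reduction} they generate localized solutions, and by \eqref{iff} these are breathers if \eqref{dioph} holds.

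Finally, \eqref{dioph} follows from $|\sin\pi k\lambda|\ge ck^{-3/2}$. This bound holds for almost every $\lambda$ by the Borel--Cantelli lemma, and for algebraic irrationals by Roth's theorem.
\end{proof}

\begin{rmk}\label{liouville}
The integral of $\Phi_k^2$ over $(0,\pi\Theta)$ is bounded below, so in fact $\|\Phi_k\|_2^2\asymp|\sin2\pi kn\lambda|^{-1}$. For $\lambda=\sum_{i\ge1}3^{-i!}$ the terms with $k=3^{i!}$ in \eqref{iff} are unbounded. For this $\lambda$ the localized solutions just constructed have infinite energy.
\end{rmk}

\subsection{Continuous periodic potentials}

We need a lemma on functions whose cube has a thin spectrum.

\begin{lemma}\label{bohr}
Let $\beta$ be irrational, and let $G\subset\Z$ satisfy $\dist(k\beta,\Z)\to0$ as $|k|\to\infty$ in $G$. If $u\in L^3(\T)$ has mean zero and $\hat u_k=\hat v_k=0$ for all $k\notin G$, then $u$ is a trigonometric polynomial.
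\end{lemma}

\begin{proof}
Suppose that $\Sigma=\{k:\hat u_k\ne0\}$ is infinite. Fix an integer $j\ne0$. For large $k\in\Sigma$ we have $j+k\notin G$, because $(j+k)\beta\to j\beta\not\equiv0$ modulo $1$.

Consider a sequence of representations of $j+k$ as a sum of two or three elements of $\Sigma$, with $|k|\to\infty$ in $\Sigma$. Along a subsequence each summand is either constant or tends to infinity in modulus. We multiply by $\beta$ and pass to the limit modulo $1$. As $\beta$ is irrational, we find that
\begin{equation}\label{const}
\text{the constant summands add up to }j .
\end{equation}
In the same way $j$ has only finitely many representations as a sum of two elements of $\Sigma$. Note also that a Fourier coefficient of $u^2$ or $u^3$ equals the corresponding convolution sum whenever that sum has finitely many nonzero terms, because the Fej\'er means of $u$ converge in $L^3$.

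First let $j\notin\Sigma\cup\{0\}$. By \eqref{const}, exactly two of three summands are constant. So for large $k\in\Sigma$, every representation of $j+k$ by three elements consists of $k$ and a representation of $j$. Thus $0=\hat v_{j+k}=3\hat u_k\,(\widehat{u^2})_j$. It follows that the spectrum of $u^2$ is contained in $\Sigma\cup\{0\}$.

Now let $j\in\Sigma$. By \eqref{const}, for large $k\in\Sigma$ the only representations of $j+k$ by two elements are $j+k$ and $k+j$. Hence $(\widehat{u^2})_{j+k}=2\hat u_j\hat u_k\ne0$. So $j+k\in\Sigma\subset G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kinks}]
\emph{Step 1: asymptotics as $\nu\to\infty$.} Write $\zeta=R\e^{\ii\theta}$ in \eqref{dirac}. Then $\theta_y=\nu-q\sin2\theta$ and $(\log R)_y=q\cos2\theta$. An integration by parts gives, for $0\le y\le\ell$,
\[
\nu\int_0^yq\sin2\theta=\Bigl[-\tfrac12q\cos2\theta\Bigr]_0^y+\int_0^y\bigl(\tfrac12q_y\cos2\theta+q^2\sin^22\theta\bigr).
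\]
The right side is bounded, so $\theta=\theta(0)+\nu y+O(1/\nu)$. By the Riemann--Lebesgue lemma, $R(\ell)/R(0)\to1$, and the last integral tends to $I/2$ for $y=\ell$.

The solutions $\phi_1$ and $\phi_2$ start with $\theta(0)=0$ and $\theta(0)=-\pi/2$. Their phase increments $\theta(\ell)-\theta(0)$ are therefore
\[
\vartheta_1=\nu\ell-\frac{I+d+o(1)}{2\nu},\qquad\vartheta_2=\nu\ell-\frac{I-d+o(1)}{2\nu},\qquad d=q|_{x=0}-q|_{x=\pi}\cos2\nu\ell .
\]
From the definition of $\zeta$ we get $\sgn(\phi_1\phi_2)=\sgn(\cos\vartheta_1\sin\vartheta_2)$ and
\begin{equation}\label{products}
\phi_1\phi_1'=-(1+o(1))\frac{\nu\sqrt{g(0)}}2\sin2\vartheta_1,\qquad\phi_2\phi_2'=\frac{1+o(1)}{2\nu\sqrt{g(0)}}\sin2\vartheta_2 .
\end{equation}
If $2\nu\ell/\pi=n$ is an integer, then $d=d_n$ and
\begin{equation}\label{bragg}
\Pi=\frac{d_n^2-I^2+o(1)}{4\nu^2},\qquad\cos\vartheta_1\sin\vartheta_2=\frac{d_n-(-1)^nI+o(1)}{2\nu}.
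\end{equation}

\emph{Step 2: proof of (i).} Replace $\omega$ by a large odd multiple of $r\omega$. For odd $k$ the integer $2k\omega\ell/\pi$ then has the parity of $n$. By \eqref{bragg}, \eqref{products} and \eqref{floquet}, for all odd $k$ we have $\Pi>0$, $\kappa\asymp1/k$, $|m|\asymp k$ and $\sgn m=-\sgn d_n$. By \eqref{decay}, the bound \eqref{rate} holds with $\alpha=0$ and $p=1$. If $\gamma d_n>0$, then all $\eta_k$ are positive. Theorem~\ref{main} applies with $N=\infty$.

\emph{Step 3: proof of (ii).} Let $\beta=2\omega\ell/\pi$ and $G=\{0\}\cup\{k\ne0:\Pi(|k|\omega)>0\}$. Suppose that $w$ is a breather. For $k\notin G$ we have $w_k=0$, and so $\hat u_k=\hat v_k=0$ by \eqref{modes}.

For large $k\in G$, \eqref{products} shows that $\sin2\vartheta_1$ and $\sin2\vartheta_2$ have opposite signs. Both equal $\sin\pi|k|\beta+O(1/|k|)$. Hence $\dist(k\beta,\Z)\to0$ along $G$. If $\beta$ is rational, then $k\beta\in\Z$ for all large $k\in G$. The hypothesis of (ii) and \eqref{bragg} give $\Pi<0$ for such $k$, so $G$ is finite. If $\beta$ is irrational, Lemma~\ref{bohr} applies. In both cases $u$ is a trigonometric polynomial.

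Nonzero decaying solutions do not vanish at $0$. So for $k\ne0$, the identity $\hat u_k=0$ implies $w_k=0$ and hence $\hat v_k=0$. In particular $u\ne0$, because $w\ne0$. If $K\ge1$ is the degree of $u$, then $\hat u_{3K}=0$ while $\hat v_{3K}=\hat u_K^3\neq0$. This contradiction finishes the proof.
\end{proof}

\end{document}
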